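\documentclass[11pt,reqno]{article}
\usepackage{fullpage,enumerate}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\1{\mathbf 1}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cG{\mathcal G}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\ve{\varepsilon}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tr}{tr}

\title{The minimal spanning arborescence\\ on transient and on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

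\begin{document}
\maketitle

\begin{abstract}
Give the oriented edges of an infinite graph i.i.d.\ exponential weights. Ray and Sen proved that the wired minimal spanning arborescence has an almost sure infinite volume limit on a class of transient trees. They conjectured that the loop contracting random walk, which controls this limit, is transient on every transient vertex-transitive graph. We prove that the walk is transient and the limit exists on \emph{every} transient graph, and that transience of the walk obeys a 0--1 law on every graph. On a quasi-transitive graph we show that the limit exists if and only if the graph is not two-ended, and that all its components are then one-ended. This includes $\Z^d$ for all $d\ge2$.

The proofs start from one observation: given the sets contracted by the algorithm of Chu, Liu, Edmonds and Bock, the arborescence is a uniform spanning tree of the contracted graph.
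\end{abstract}

\section{Introduction}

The minimal spanning arborescence (MSA) is the oriented counterpart of the minimal spanning tree. For the minimal and the uniform spanning tree, infinite volume limits exist on every graph by monotonicity \cite{LPS,BLPS}. No such monotonicity is available for the MSA, and the existence of the limit is already a real question.

This question was raised by Ray and Sen \cite{RS}. From the algorithm of Chu--Liu \cite{CL}, Edmonds \cite{Ed} and Bock \cite{Bo} (the CLEB algorithm) they extracted a process, the loop contracting random walk, whose transience implies that the wired limit exists. They proved transience on bounded subdivisions of transient trees without vertices of degree two, and on supercritical Galton--Watson trees. Later work \cite{BR,BFK} concerns the complete graph. As far as we know, the existence of the limit was open on $\Z^d$ for every $d\ge2$. We settle it, for exponential weights, on all transient graphs and on all quasi-transitive graphs.

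\subsection{Definitions and main results}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph. Multiple edges are allowed and self-loops are not. Each edge has two orientations, and an oriented edge $e$ has tail $e_-$ and head $e_+$. The oriented edges carry i.i.d.\ Exponential$(1)$ weights $U_e$.

Let $D\subset V$ be finite. Among all ways of choosing one outgoing edge at each vertex of $D$ without creating a cycle, let $T_D$ be the one of least total weight. This is the MSA with the complement of $D$ wired. The \textbf{future} of a vertex is the path obtained by following outgoing edges from it. As in \cite{RS}, the \textbf{wired MSA limit exists} if $T_{D_n}$ almost surely converges, edge by edge, along every exhaustion $D_n\uparrow V$, to a limit that does not depend on the exhaustion.

The \textbf{loop contracting random walk} (LCRW) moves along a uniformly chosen edge at its current position, and contracts each cycle that it closes to a single vertex. At each time its uncontracted edges form a path. It is \textbf{transient} if this path converges to an infinite path. A graph is called transient if simple random walk on it is transient.

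\begin{thm}\label{thm:transient}
If $G$ is transient, then almost surely the LCRW is transient from every vertex, and the wired MSA limit exists.
\end{thm}

This contains Theorems 1.1, 1.2 and 1.5 of \cite{RS}. It proves Conjecture 7.1 there, and does not need the transitivity assumed in that conjecture. The next result answers Question 7.3 of \cite{RS} for exponential weights.

\begin{thm}\label{thm:01}
Every graph $G$ satisfies exactly one of the following.
\begin{enumerate}
\item[\textup{(T)}] Almost surely, the LCRW is transient from every vertex. The wired MSA limit exists.
\item[\textup{(R)}] Almost surely, the LCRW from every vertex visits all of $V$, and its path collapses to a single vertex infinitely often.
\end{enumerate}
\end{thm}

Recurrent graphs can satisfy (T). The simulations in \cite{RS} suggested that $\Z^2$ does, and we confirm this as part of a complete classification. By a quasi-transitive graph we mean a simple graph whose automorphism group has finitely many orbits on $V$.

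\begin{thm}\label{thm:qt}
For a quasi-transitive graph $G$, the following are equivalent.
\begin{enumerate}[(a)]
\item The LCRW is almost surely transient from every vertex.
\item The wired MSA limit exists.
\item $G$ is not two-ended.
\end{enumerate}
In particular, (a) and (b) hold on $\Z^d$ if and only if $d\ge2$.
\end{thm}

Finally we describe the limit. If $\cP$ is a partition of $V$, let $G/\cP$ be the graph obtained by contracting each part and erasing self-loops.

\begin{thm}\label{thm:end}
Suppose that $G$ is quasi-transitive and not two-ended, or nonamenable with bounded degrees, or an almost surely transient unimodular random rooted graph. Let $T$ be the wired MSA limit. There is a random partition $\cP$ of $V$ into finite sets, each spanned by a subtree of $T$, such that given $G$ and $\cP$ the unoriented image of $T$ in $G/\cP$ is the wired uniform spanning forest of $G/\cP$. Almost surely every component of $T$ is one-ended.
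\end{thm}

One-endedness was proved in \cite[Theorem 1.3]{RS} for invariantly nonamenable unimodular graphs of finite expected degree, under the hypothesis that the LCRW is transient.

All our results are for exponential weights. The extension to other continuous distributions, which is Conjecture 7.2 of \cite{RS}, remains open.

\subsection{Main techniques and perspectives}

We call the sets contracted by the CLEB algorithm \emph{blobs}, and the maximal ones \emph{ponds}, borrowing the latter word from invasion percolation. Given the ponds of a finite set, the edges of the MSA between them form a uniform spanning tree (Proposition \ref{prop:ust}). Escape probabilities of the LCRW are therefore expected effective conductances in a random contraction of $G$, up to a degree factor. By Rayleigh monotonicity they dominate those of simple random walk.

Escaping with positive probability is not enough, since the graph changes as the walk runs. To exclude an infinite increasing chain of blobs we use that effective conductance is symmetric in its two terminals. A walk coming in from the boundary that touches a blob visits all of it, so a blob is no easier to hit than any one of its vertices. The symmetry was suggested to us by Sabot's time reversal property of Dirichlet environments \cite{Sa} (see also \cite{RSS}), although our proof does not use that property. The way we apply it is close in spirit to Morris's conductance martingale \cite{Mo,LMS}.

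In two dimensions we argue scale by scale. Either the walk crosses an annulus easily, or a blob is likely to wind around the annulus, and such blobs increase the conductance at the next scale. We detect winding blobs with Forman's formula for a twisted Laplacian \cite{Fo}, which Kenyon \cite{Ke} used to count noncontractible cycles.

\paragraph{Organization:} Section \ref{sec:cleb} collects deterministic facts about the CLEB algorithm, and Section \ref{sec:ust} relates the MSA to the uniform spanning tree. Theorems \ref{thm:transient} and \ref{thm:01} are proved in Section \ref{sec:srw}, Theorem \ref{thm:qt} in Section \ref{sec:rec}, and Theorem \ref{thm:end} in Section \ref{sec:end}. Section \ref{sec:open} lists open questions.

\section*{Summary of notations}
\begin{itemize}
\item $\cO(S)$ is the set of oriented edges with tail in $S$ and head outside $S$, and $d(S)=|\cO(S)|$.
\item The \emph{weights on $S$} are the $U_e$ with $e_-\in S$.
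\item $\cE(f)=\sum_{uv\in E}(f(u)-f(v))^2$, and $\capa(A)$ is the effective conductance from $A$ to infinity in $G$. See \cite{LP} for electrical networks and uniform spanning forests.
\item $a(S)$ and $y_S$ are the arrow and the lifetime of a blob $S$, and $\cP(D)$ is the partition of $D$ into $D$-ponds (Section \ref{sec:cleb}).
\item $\kappa_D(A)$ is the escape rate from $A$, and $h_{A,D}$ is the associated voltage (Section \ref{sec:srw}).
\end{itemize}

\section{The CLEB algorithm}\label{sec:cleb}

This section restates material from \cite[Section 3]{RS} in terms of subsets of $V$. We discard the null event that the weights satisfy a nontrivial integer linear relation, so all minima below are attained uniquely.

\subsection{Blobs and ponds}

Fix a finite $D\subset V$. A \textbf{run} of the algorithm on $D$ maintains a partition of $D$, starting from the partition into singletons. When a part $S$ appears, we set
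\[
t_S(v)=\sum_{v\in S'\subsetneq S}y_{S'},\qquad
y_S=\min_{e\in\cO(S)}\bigl(U_e-t_S(e_-)\bigr),
\]
where the sum is over earlier parts. We call $y_S$ the \textbf{lifetime} of $S$, and the minimizing edge $a(S)$ its \textbf{arrow}. By induction $y_S>0$. A \textbf{cycle} is a cyclic sequence of distinct current parts in which the arrow of each part ends in the next. A step of the run contracts a cycle, that is, replaces its parts by their union. The run stops when there is no cycle.

A family of subsets of $D$ is \textbf{hereditary} if it contains the singletons and is closed under taking nonempty subsets.

\begin{lemma}\label{lem:order}
\begin{enumerate}[(a)]
\item The sets that appear as parts, with their lifetimes and arrows, are the same in all runs on $D$.
\item Let $\cH$ be hereditary. Contract only cycles whose union lies in $\cH$, until none is left. The sets that have appeared by then are exactly the members of $\cH$ that appear in a complete run.
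\item Whether a set $S\subset D$ appears does not depend on $D$ and is determined by the weights on $S$. The same holds for $y_S$ and $a(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct cycles share no part, and contracting one changes neither the parts of the other nor their arrows. So two available steps can be performed in either order with the same result. Part (a) follows by induction on the number of parts.

For (b), continue the run to its end, and suppose that $S$ is the first member of $\cH$ created in the continuation. The parts forming $S$ lie in $\cH$, so they were present before the continuation began. Their cycle would then have been contracted already.

For (c), apply (b) to the family of nonempty subsets of $S$. The restricted run is then a run on $S$.
\end{proof}

A finite set that appears as a part is a \textbf{blob}. Blobs are connected, and any two are nested or disjoint. If $S'\subsetneq S$ are blobs, then $a(S')$ ends in $S$. Let $\cP_\cH$ be the partition reached in (b); its parts are the maximal blobs among those in $\cH$. When $\cH$ consists of all nonempty subsets of $D$, we write $\cP(D)$ and call the parts \textbf{$D$-ponds}. A blob contained in no other blob is a \textbf{pond}.

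The correctness of the CLEB algorithm (see \cite[Section 3.1]{RS}) is the statement that $T_D$ is obtained as follows. Assign to each $D$-pond its arrow, and undo the contractions in reverse order. When a part is split into the parts of its cycle, the one containing the tail of the assigned edge inherits that edge, and the others are assigned their own arrows. Then $T_D$ consists of the edges assigned to singletons. We use two consequences. First,
\begin{equation}\label{eq:oneexit}
\text{exactly one edge of $T_D$ leaves each blob $S\subset D$.}
\end{equation}
Second, if $S$ is a $D$-pond then that edge is $a(S)$, and the edges of $T_D$ with tail in $S$ are a function of the weights on $S$ that does not depend on $D$.

\subsection{CLEB walk and MSA}

The \textbf{CLEB walk} from $x$, or simply the \emph{walk}, keeps a path of parts, initially the single part $\{x\}$. It follows the arrow of the last part. If the arrow ends at a new vertex, that vertex is appended as a singleton. Otherwise the resulting cycle is contracted. These contractions begin a run on any large enough $D$, so all parts of the walk are blobs. With exponential weights the walk has the law of the LCRW \cite[Section 3.5]{RS}, and we identify the two.

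\begin{lemma}\label{lem:walk}
\begin{enumerate}[(a)]
\item Once the walk visits a blob $S$, it stays in $S$ until $S$ has become its last part, and this takes finitely many steps.
\item Until it leaves $D$, the walk from $v\in D$ passes from one $D$-pond to the next along their arrows. This portion is determined by the weights on $D$, and it ends with the same edge as the future of $v$ in $T_D$.
\item A blob $S\subset D$ is a $D$-pond if and only if the walk from $a(S)_+$ is outside $D$ at some time before it visits $S$.
\item If every vertex lies in a pond, then the walk is transient from every vertex, and $T_D$ converges as $D\uparrow V$. If $x$ lies in infinitely many blobs, then the path of the walk from $x$ collapses to a single part infinitely often.
\end{enumerate}
\end{lemma}

\begin{proof}
When the walk first visits $S$, no earlier part meets $S$. While the last part is a proper subset of $S$, its arrow ends in $S$, so the next last part is again contained in $S$. Each step uses a new edge. This proves (a). Part (b) follows because the arrows of the $D$-ponds form no cycle, and (b) gives the forward implication in (c). Conversely, suppose $S\subsetneq S'\subset D$ for a blob $S'$. Then $a(S)_+\in S'$, and the walk from there visits all of $S'$ before leaving it.

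If every vertex lies in a pond, then by (a) the walk contracts one pond after another and returns to none. A pond is a $D$-pond for every $D$ containing it, so the edges of $T_D$ with tail in it are eventually constant. The last assertion follows from (a).
\end{proof}

\section{MSA and UST}\label{sec:ust}

Let $\cF_S$ be generated by the weights of the edges with \emph{both} endpoints in $S$.

\begin{lemma}\label{lem:memory}
Let $S$ be finite and connected. Condition on $\cF_S$ and on the event that $S$ is a blob. Then the blobs strictly inside $S$ and their lifetimes are determined. Moreover, $a(S)$ is uniform on $\cO(S)$, the lifetime $y_S$ is exponential with rate $d(S)$, and these two are independent.
\end{lemma}

\begin{proof}
Run the algorithm on $S$ ignoring the edges of $\cO(S)$. Since $S$ is connected, there is a cycle as long as two parts remain, so the run ends with the single part $S$. It produces $\cF_S$-measurable numbers $t_S(v)$.

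The set $S$ is a blob if and only if the true algorithm selects the same arrows as this run. This happens if and only if $U_e>t_S(e_-)$ for every $e\in\cO(S)$. Given $\cF_S$ and these inequalities, the variables $U_e-t_S(e_-)$, $e\in\cO(S)$, are i.i.d.\ Exponential$(1)$.
\end{proof}

A \textbf{configuration} on a partition $P$ of $D$ is a choice of one edge of $\cO(S)$ for each $S\in P$. Its cycles are defined as for arrows.

\begin{proposition}\label{prop:ust}
Let $\cH$ be a hereditary family of subsets of $D$. Given $\cP_\cH$, the arrows of its parts are uniform among the configurations that have no cycle with union in $\cH$. In particular, given $\cP(D)$, the arrows of the $D$-ponds form a uniform spanning tree of the graph obtained by contracting each $D$-pond and wiring $V\setminus D$.
\end{proposition}

\begin{proof}
Let $P$ be a partition of $D$ into connected members of $\cH$. By Lemma \ref{lem:order}, $\cP_\cH=P$ if and only if every $S\in P$ is a blob and their arrows form no cycle with union in $\cH$. The weights on distinct parts are independent. So, given that all parts are blobs, their arrows are independent, and they are uniform by Lemma \ref{lem:memory}. Now condition on the second requirement.
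\end{proof}

\section{Comparison with simple random walk}\label{sec:srw}

\subsection{Escape rates are conductances}

For finite nonempty sets $A\subset D$, define the \textbf{escape rate}
\[
\kappa_D(A)=\sum_{e\in\cO(A)}\P(\text{the walk from $e_+$ leaves $D$ before visiting $A$}),
\]
where a walk started outside $D$ has already left it. Let $N_D(A)$ be the number of $e\in\cO(D)$ such that the walk from $e_-$ visits $A$ before leaving $D$. Let $h_{A,D}$ minimize $\cE$ among the functions that equal $0$ on $A$, equal $1$ off $D$, and are constant on each blob contained in $D\setminus A$. It is the voltage in the graph with the $(D\setminus A)$-ponds contracted.

\begin{proposition}\label{prop:cond}
$\kappa_D(A)=\E\,\cE(h_{A,D})=\E N_D(A)$.
\end{proposition}

\begin{proof}
Write $h=h_{A,D}$ and condition on $\cP(D\setminus A)$. By Lemma \ref{lem:walk}(b) and Proposition \ref{prop:ust}, the walk from $v\in D\setminus A$ leaves $D\setminus A$ by the last edge of a branch of a uniform spanning tree. By Wilson's algorithm \cite{Wi}, this edge has the law of the exit edge of simple random walk on the contracted graph. So the walk from $v$ leaves $D$ before visiting $A$ with conditional probability $h(v)$. This is trivially true for $v\notin D\setminus A$ as well. Hence
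\[
\kappa_D(A)=\E\sum_{e\in\cO(A)}h(e_+),\qquad
\E N_D(A)=\E\sum_{e\in\cO(D)}\bigl(1-h(e_-)\bigr).
\]
Both sums are the total current between $A$ and $V\setminus D$, which equals $\cE(h)$.
\end{proof}

Thus $\kappa_D(A)$ increases with $A$, because $N_D(A)$ does. By its definition it decreases with $D$. Put $\kappa(A)=\inf_D\kappa_D(A)$. Dropping the constraint on blobs can only lower the minimal energy, which gives the following extension of \cite[Proposition 4.2]{RS} from trees to all graphs.

\begin{corollary}\label{cor:srw}
The escape rate $\kappa_D(A)$ is at least the effective conductance between $A$ and $V\setminus D$ in $G$. In particular $\kappa(A)\ge\capa(A)$, and the LCRW is at least as likely as simple random walk to leave $D$ before returning to its starting point.
\end{corollary}

\subsection{The 0--1 law}

Fix $x$, and let $\{x\}=S_0\subsetneq S_1\subsetneq\cdots$ be the finite or infinite chain of blobs containing $x$. Put $\phi(x)=\sum_m y_{S_m}$.

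The events defining $\kappa_D(S)$ are determined by the weights on $D\setminus S$. By Lemmas \ref{lem:walk}(c) and \ref{lem:memory}, for connected $S\subset D$,
\begin{equation}\label{eq:stop}
\P(S\text{ is a $D$-pond}\mid S\text{ is a blob},\ \cF_S,\ y_S)=\frac{\kappa_D(S)}{d(S)}.
\end{equation}
The lifetime of a blob $S$ has conditional mean $1/d(S)$, and $x\in D$ lies in exactly one $D$-pond. Summing over $S\ni x$ therefore gives
\begin{equation}\label{eq:clock}
\E\sum_{m:\,S_m\subset D}y_{S_m}\,\kappa_D(S_m)=1.
\end{equation}

The next lemma is where the second equality of Proposition \ref{prop:cond} is essential.

\begin{lemma}\label{lem:super}
Let $(\cB_S)_{x\in S\subset D}$ be disjoint events such that $\cB_S$ is determined by the weights on $S$ and implies that $S$ is a blob. Then $\sum_S\kappa_D(S)\P(\cB_S)\le\deg(x)$.
\end{lemma}

\begin{proof}
The variable $N_D(S)$ is determined by the weights on $D\setminus S$, so it is independent of $\cB_S$. On $\cB_S$, Lemma \ref{lem:walk}(a) gives $N_D(S)=N_D(\{x\})$. Hence
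\[
\sum_S\kappa_D(S)\P(\cB_S)=\sum_S\E[N_D(S);\cB_S]\le\E N_D(\{x\})=\kappa_D(\{x\})\le\deg(x).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:explosion}
Almost surely, if $x$ lies in infinitely many blobs then $\phi(x)=\infty$.
\end{proposition}

\begin{proof}
Fix $n$, $\ve>0$ and $D\ni x$. For $x\in S\subset D$, let $\cB_S$ be the event that $S=S_m$ for some $m\ge n$. On this event put $\tau_S=\sum_{n\le j<m}y_{S_j}$. For each $u\ge0$, the events
\[
\cB_S^u=\cB_S\cap\{\tau_S\le u<\tau_S+y_S\}
\]
satisfy the hypotheses of Lemma \ref{lem:super}. By Lemma \ref{lem:memory}, the law of $\tau_S+y_S$ restricted to $\cB_S$ has density $u\mapsto d(S)\P(\cB^u_S)$. So by \eqref{eq:stop},
\[
\sum_S\P(\cB_S,\ \tau_S+y_S\le\ve,\ S\text{ is a $D$-pond})
=\int_0^\ve\sum_S\kappa_D(S)\P(\cB_S^u)\,du\le\ve\deg(x).
\]
If the chain is infinite, $S_n\subset D$ and $\sum_{m\ge n}y_{S_m}\le\ve$, then one of the events on the left occurs. Letting $D\uparrow V$ and then $n\to\infty$, we obtain
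\[
\P(\text{the chain is infinite and }\phi(x)<\infty)\le\ve\deg(x).
\]
Since $\ve$ is arbitrary, the proof is complete.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Exactly one of the following holds.
\begin{enumerate}[(i)]
\item $\kappa(A)>0$ for all finite nonempty $A$, and almost surely every vertex lies in a pond.
\item $\kappa(A)=0$ for all finite nonempty $A$. Almost surely, for every $x$, we have $\phi(x)=\infty$ and the blobs containing $x$ exhaust $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u,v\in D$ be neighbors. The event that a given walk visits $v$ before leaving $D$ is independent of the weights on $\{v\}$, and $a(\{v\})$ ends at $u$ with probability at least $1/\deg(v)$. So $\E N_D(\{u\})\ge\E N_D(\{v\})/\deg(v)$. Also $N_D(A)\le\sum_{v\in A}N_D(\{v\})$. By Proposition \ref{prop:cond} and connectivity, $\kappa$ is either always positive or always zero.

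If it is positive, then \eqref{eq:clock} and monotonicity give $\E\phi(x)\le1/\kappa(\{x\})<\infty$. By Proposition \ref{prop:explosion}, the chain at $x$ is finite.

If it is zero, then letting $D\uparrow V$ in \eqref{eq:stop} shows that almost surely no set is a pond. So the chain at $x$ is infinite, and $\phi(x)=\infty$ by Proposition \ref{prop:explosion}. If the chain did not exhaust $V$, some edge $e$ would lie in $\cO(S_m)$ for all $m\ge n$. Then $U_e>t_{S_m}(e_-)\ge\sum_{n\le j<m}y_{S_j}\to\infty$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:transient} and \ref{thm:01}]
By Lemma \ref{lem:walk}(a) and (d), case (i) implies (T) and case (ii) implies (R). If $G$ is transient, then Corollary \ref{cor:srw} puts us in case (i).
\end{proof}

In case (T), let $\cP$ be the partition of $V$ into ponds, and let $\cP_x$ be the pond containing $x$.

\begin{remark}
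The proof is quantitative. Apply Lemma \ref{lem:super} to the events that $S$ is the smallest blob containing $x$ with $\capa(S)\ge\lambda$. With Corollary \ref{cor:srw}, this gives $\P(\capa(\cP_x)\ge\lambda)\le\deg(x)/\lambda$ on every transient graph.
\end{remark}

\begin{lemma}\label{lem:quot}
In case \textup{(T)}, the graph $G/\cP$ is transient with positive probability.
\end{lemma}

\begin{proof}
If $G/\cP$ is recurrent, there are functions of arbitrarily small energy that are constant on ponds, vanish at $x$, and equal $1$ off a finite set. Then $\cE(h_{\{x\},D})\to0$ as $D\uparrow V$. This energy is at most $\deg(x)$, so almost sure recurrence would give $\kappa(\{x\})=0$ by Proposition \ref{prop:cond}.
\end{proof}

\section{Recurrent quasi-transitive graphs}\label{sec:rec}

Call $G$ \textbf{$\Z^d$-periodic} if $\Z^d$ acts on it by automorphisms, freely on $V$ and with finitely many orbits. We use the following known facts.
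\begin{itemize}
\item A recurrent quasi-transitive graph has linear or quadratic growth, and in the linear case it is two-ended \cite[Section 5]{Wo}.
\item A two-ended quasi-transitive graph is $\Z$-periodic (see \cite{JW}). As a generator one can take any automorphism that fixes both ends and moves a finite connected set separating them far enough.
\item A quasi-transitive graph of quadratic growth has a quasi-transitive group of automorphisms isomorphic to $\Z^2$ \cite{ST}. This action is free, since a nontrivial stabilizer would force at most linear growth.
\end{itemize}
In view of Theorems \ref{thm:transient} and \ref{thm:01}, Theorem \ref{thm:qt} reduces to the next two propositions.

\begin{proposition}\label{prop:Z}
A $\Z$-periodic graph satisfies \textup{(R)}, and its wired MSA limit does not exist.
\end{proposition}

\begin{proposition}\label{prop:Z2}
A $\Z^2$-periodic graph satisfies \textup{(T)}.
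\end{proposition}

After passing to a subgroup of finite index, we may write $V=\Z^d\times F$ with $F$ finite, so that every edge joins \textbf{cells} $\{z\}\times F$ at $\ell^\infty$-distance at most one. We identify $X\subset\Z^d$ with $X\times F$, and fix a vertex $o$ in the cell $0$.

\subsection{Two-ended graphs}

The case $G=\Z$ is discussed in \cite[Section 3.5]{RS}.

\begin{proof}[Proof of Proposition \ref{prop:Z}]
Suppose (T) holds. Let $K_j$ be the union of the ponds meeting $(-\infty,j]$. It differs from $(-\infty,j]$ by a finite set, so $(d(K_j))_j$ is a stationary ergodic sequence of finite random variables. Hence it is bounded along a subsequence $j\to\infty$. The same holds in the other direction. Intersecting the two kinds of sets, we exhaust $V$ by finite unions of ponds with edge boundaries of bounded size. By the Nash-Williams criterion $G/\cP$ is almost surely recurrent, contradicting Lemma \ref{lem:quot}. So (R) holds.

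By Proposition \ref{prop:dichotomy} we can choose $n_k\uparrow\infty$ so that, with probability at least $1-2^{-k}$, some blob contains $[-k-1,k+1]$ and lies in $[-n_k,n_k]$. By Lemma \ref{lem:walk}(a) and (b), almost surely for all large $k$, the future of $o$ in $T_{[-k,n_k]}$ exits on the left and its future in $T_{[-n_k,k]}$ exits on the right.

Suppose both sequences converge to $T$. For infinitely many $k$, the last vertex of cell $0$ on the first of these futures is the same vertex $v$. So the future of $v$ in $T$ stays in negative cells after leaving $v$. Likewise, the future of some $v'$ in cell $0$ stays in positive cells after leaving $v'$. But some blob contains cell $0$, and by \eqref{eq:oneexit} both futures leave that blob by the same edge. This is a contradiction.
\end{proof}

\subsection{Shortcuts through blobs}

For the rest of this section $G$ is $\Z^2$-periodic. The constants $c,C>0$ depend only on $G$ and its division into cells. The scales $s,r,R,n$ are powers of two, and distances between cells are $\ell^\infty$-distances. Put $\Lambda_m=[-m,m]^2$ and $\Gamma_m=\Lambda_m\setminus\Lambda_{m-1}$. A translate of $\Gamma_m$ is a \textbf{circuit}; it separates its inside from its outside in $G$. A \textbf{segment} is a horizontal or vertical interval of $\Z^2$.

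For $f:V\to\R$, write $f(z)$ for its value at the translate of $o$ in the cell $z$, and $\osc_Xf$ for its oscillation on $X\times F$. Choose $C_0$ so that any two vertices in cells at distance at most one are joined by a path of length at most $C_0$. Let $\cE_z(f)$ be the energy of $f$ on the edges within graph distance $C_0$ of the cell $z$, and put $\cE_X=\sum_{z\in X}\cE_z$. Then $\cE_{\Z^2}\le C\cE$. By Cauchy--Schwarz, for every segment or circuit $X$,
\begin{equation}\label{eq:crude}
(\osc_Xf)^2\le C|X|\,\cE_X(f).
\end{equation}

We improve this for functions that are constant on blobs. Fix a scale $s$. A blob is \textbf{small} if the set of cells it meets has diameter at most $s$. A \textbf{block} is a segment whose running coordinate ranges over $[js,(j+1)s]$ for some $j\in\Z$. For a block $I$, let $\cost(I)$ be the least number of forward moves that lead along $I$ from one end to the other. Here a move is a unit step, or a jump between two cells of $I$ that meet a common small blob. Thus $\cost(I)\le s$, and $\cost(I)$ is determined by the weights on the cells within distance $s$ of $I$. Call $(s,\rho)$ \textbf{admissible} if $\rho\le1$ and
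\[
\E\cost(I)\le\rho s\quad\text{for every block }I.
\]

For a segment $X$ put $\ell(X)=s+\sum_{I\subset X}\cost(I)$, summing over blocks. For a circuit, let $\ell(X)$ be the sum over its four sides. Any two cells of a segment $X$ are joined by at most $2\ell(X)$ forward moves. If $f$ is constant on each small blob meeting $X$, then a move from $z$ to $z'$ has $|f(z)-f(z')|\le C(\cE_z(f)^{1/2}+\cE_{z'}(f)^{1/2})$. For such $f$, and for segments and circuits alike,
\begin{equation}\label{eq:line}
(\osc_Xf)^2\le C\ell(X)\,\cE_X(f).
\end{equation}

Give an edge the sign $\sigma=-1$ if it joins two cells with negative abscissae and with ordinates $0$ and $-1$. Give all other edges the sign $\sigma=1$. A subset of the annulus $\Lambda_R\setminus\Lambda_r$ is \textbf{winding} if it contains a closed path whose signs have product $-1$. The projection of such a path has odd winding number about the origin, so it meets each of the four half-axes. Let
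\[
w(r,R)=\P(\Lambda_R\setminus\Lambda_r\text{ contains a winding blob}).
\]

\begin{lemma}\label{lem:gain}
If $(s,\rho)$ is admissible, $r\ge30s/\rho$ and $w(r,R)\ge1/2$, then $(16R,0.9\rho)$ is admissible.
\end{lemma}

\begin{proof}
Let $I$ be a block at scale $s'=16R$. Divide it into blocks $I_j$ at scale $s$, with initial cells $z_j$ and costs $c_j$. The $c_j$ have a common mean, at most $\rho s$. Call $j$ \emph{covered} if $z_j$ is at distance at least $R$ from both ends of $I$, and $z_j+(\Lambda_R\setminus\Lambda_r)$ contains a blob winding around $z_j$. At least $7/8$ of the indices satisfy the first condition. The second has probability at least $1/2$, and it is independent of $c_j$ because $r\ge2s$.

If $j$ is covered, its blob meets $I$ on both sides of $z_j$. So $I_j$ lies in a subsegment of $I$, of length at least $2r$, that can be crossed in one jump at scale $s'$. A minimal subfamily of these subsegments with the same union splits into two families of disjoint segments. One of the two meets blocks of total cost at least $\frac12\sum_{j\text{ covered}}c_j$, and it has at most $s'/(2r)$ members.

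Jump over the members of that family, use unit steps on the rest of the blocks they meet, and cross all other blocks as at scale $s$. Each member accounts for at most $2s+1\le 3s$ moves. Hence, at scale $s'$,
\[
\cost(I)\le\sum_jc_j-\frac12\sum_{j\text{ covered}}c_j+\frac{3ss'}{2r}.
\]
The expectation is at most $(1-\frac7{32}+\frac1{20})\rho s'\le0.9\rho s'$.
\end{proof}

\subsection{Crossing an annulus}

An \textbf{$r$-arm} is a connected set of vertices in $\Lambda_r$ that contains $o$ and meets $\Gamma_r$. The main estimate says that if winding blobs are unlikely, then the escape rate from an arm is large.

\begin{proposition}\label{prop:annulus}
There is $\rho_0\in(0,1/30)$ with the following property. Let $(s,\rho)$ be admissible with $\rho\le\rho_0$, let $r\ge s/\rho^2$ and $R\ge16r$, and let $A$ be an $r$-arm. Then
\begin{enumerate}[(a)]
\item $\kappa_{\Lambda_R}(A)\ge c\,\rho^{-1}(\log(R/r))^{-2}$;
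\item if $w(r,R)\le1/2$, then $\kappa_{\Lambda_R}(A)\ge\frac14\rho^{-1/4}$.
\end{enumerate}
\end{proposition}

We keep these hypotheses throughout the subsection, and decrease $\rho_0$ when needed. Write
\[
\Omega=\Lambda_R\setminus\Lambda_r,\qquad h=h_{A,\Lambda_R},\qquad \delta=(\rho\,\cE(h))^{1/2}.
\]
Let $\cG$ be the event that, for every scale $n\ge r$, the blocks in $\Lambda_{4n}$ have total cost at most $200\rho n^2$. There are at most $144n^2/s$ such blocks, so their total cost has mean at most $144\rho n^2$. Each cost is at most $s$ and is correlated with at most $Cs$ others, so the variance is at most $Cn^2s^2$. By Chebyshev's inequality, summing over powers of two,
\begin{equation}\label{eq:good}
\P(\cG^c)\le\sum_{n\ge r}\frac{Cs^2}{\rho^2n^2}\le C\rho^2\le\frac18.
\end{equation}

\begin{lemma}\label{lem:flat}
On $\cG$, for each scale $n\in[2r,R/4]$ there are a number $h_n$ and a set $M_n\subset[n,2n)$ of at least $n/2$ integers such that, for all $m\in M_n$,
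\[
\ell(\Gamma_m)\le C\rho n\qquad\text{and}\qquad|h-h_n|\le C\delta\ \text{ on }\Gamma_m.
\]
Moreover $h_{2r}\le C\delta$, $h_{R/4}\ge1-C\delta$, and $|h_{2n}-h_n|\le C\delta$ for $n\le R/8$.
\end{lemma}

\begin{proof}
Consider any family of at least $n/20$ disjoint segments or circuits in $\Lambda_{4n}$, where $n\ge r$. Since $\cG$ holds and $s\le\rho n$, Markov's inequality shows that at least three quarters of its members $X$ satisfy both
\[
\ell(X)\le C\rho n\qquad\text{and}\qquad\cE_X(h)\le C\cE(h)/n.
\]
Call these members \emph{cheap}. If $X$ is cheap and every small blob meeting $X$ lies in $\Lambda_R\setminus A$, then $\osc_Xh\le C\delta$ by \eqref{eq:line}.

Let $M_n$ index the cheap circuits among $\Gamma_m$, $n\le m<2n$. Choose a cheap row among $[n,4n]\times\{y\}$, $0\le y<n$, and let $h_n$ be the value of $h$ at its left end. The preceding bound applies to these circuits, and to the row when $n\le R/8$. When $n=R/4$, use \eqref{eq:line} on the row up to abscissa $R-s$, and \eqref{eq:crude} on the rest. The oscillation is again at most $C\delta$, and since $h=1$ on the next cell we get $h_{R/4}\ge1-C\delta$. The row at scale $n$ meets every $\Gamma_m$ with $n\le m\le4n$. This gives all the claims except the bound on $h_{2r}$.

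One of the two coordinate projections of $A$ contains an interval of length $r$. The two cases are symmetric, so assume it is the ordinate. In this interval choose at least $r/(20s)$ ordinates $y$, spaced $20s$ apart. For each, let $z=(z_1,z_2)$ be a rightmost cell met by $A$ subject to $|z_2-y|\le2s$. For $0\le t<s$ consider the pair
\[
X=z+\Gamma_{3s+t},\qquad X'=[z_1+3s+t,\,4r]\times\{y+t\}.
\]
The circuit $X$ meets $A$, because $A$ is connected and $r>8s$. It also contains the left end of $X'$. By the choice of $z$, no small blob meeting $X'$ meets $A$.

There are at least $r/20$ such pairs. Their circuits are disjoint, and so are their rows. Hence in some pair both members are cheap, with $n=r$. Applying \eqref{eq:crude} to $X$ and \eqref{eq:line} to $X'$ gives $h\le C\delta$ on $X'$. Since $X'$ meets $\Gamma_m$ for all $m\in M_{2r}$, we conclude that $h_{2r}\le C\delta$.
\end{proof}

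The non-winding subsets of $\Omega$ form a hereditary family $\cH$. Put $P=\cP_\cH$. The parts of $P$ are connected and not winding, so there is $\xi:V\to\{\pm1\}$ such that $\sigma'(uv):=\xi(u)\sigma(uv)\xi(v)$ equals $1$ on all edges inside parts. Identify $\R^P$ with the functions that are constant on parts and vanish off $\Omega$. Put
\[
\cE^\sigma(f)=\sum_{uv\in E}\bigl(f(u)-\sigma(uv)f(v)\bigr)^2,
\]
and define $\cE^\sigma_X$ in the same way as $\cE_X$. Let $\Delta$ and $\Delta^\sigma$ be the positive definite matrices of the forms $g\mapsto\cE(g)$ and $g\mapsto\cE^\sigma(\xi g)$ on $\R^P$. Both have diagonal entries $d(S)$. An edge between two parts contributes $-1$ to the corresponding entry of $\Delta$, and $-\sigma'$ to that of $\Delta^\sigma$. Set
\[
L=\log\frac{\det\Delta^\sigma}{\det\Delta}.
\]

\begin{lemma}\label{lem:det}
We have $L\ge0$ and $\P(\Omega\text{ contains no winding blob}\mid P)\le(1+L/2)^{-1}$.
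\end{lemma}

\begin{proof}
Call a cycle of a configuration on $P$ \emph{odd} if the product of $\sigma'$ along it is $-1$. The union of its parts is then winding. Let $Z_k$ be the number of configurations with exactly $k$ cycles, all odd. If the arrows of $P$ contain any cycle, its union is a winding blob. So by Proposition \ref{prop:ust} the probability in question is at most $Z_0/(Z_0+Z_1)$.

Row $S$ of $\Delta^\sigma$ is a sum of one term for each $e\in\cO(S)$. When the determinant is expanded multilinearly in the rows, a configuration contributes $\prod_\gamma(1-\prod_{e\in\gamma}\sigma'(e))$, where $\gamma$ ranges over its cycles. This is Forman's formula \cite{Fo}, and here it gives $\det\Delta^\sigma=\sum_k2^kZ_k$. Similarly $\det\Delta=Z_0$, so $L\ge0$.

The number of configurations whose cycles are exactly $\gamma_1,\dots,\gamma_k$ is the principal minor of $\Delta$ on the parts outside these cycles. By Jacobi's identity, this is $Z_0$ times the principal minor of $\Delta^{-1}$ on $\gamma_1\cup\dots\cup\gamma_k$. By Fischer's inequality, the latter minor is at most the product of the minors on the individual $\gamma_i$. Summing over odd cycles gives $Z_k/Z_0\le(Z_1/Z_0)^k/k!$. Hence $e^L\le e^{2Z_1/Z_0}$, that is, $Z_1/Z_0\ge L/2$.
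\end{proof}

\begin{lemma}\label{lem:spectral}
On $\cG\cap\{\cE(h)\le\rho^{-1/4}\}$ we have $L\ge c\log(1/\rho)-C$.
\end{lemma}

\begin{proof}
Here $\delta\le\rho^{3/8}$, so we may assume that the errors $C\delta$ in Lemma \ref{lem:flat} are at most $1/100$. Choose a scale $n$ with $|h_n-\frac12|\le1/100$, and put
\[
Q(g)=\frac1n\sum_{m\in M_n}g(m,m)^2.
\]
This is a diagonal form on $\R^P$, and we also write $Q$ for its matrix. Let $\alpha_1\ge\alpha_2\ge\cdots$ and $\beta_1\ge\beta_2\ge\cdots$ be the eigenvalues of $\Delta^{-1}Q$ and of $(\Delta^\sigma)^{-1}Q$.

\emph{Step 1: $\alpha_1\ge\rho^{1/4}/50$.} We have $h\le1/4$ on $\Gamma_m$ for $m\in M_{2r}$. Hence $h\le1/4$ on $\Lambda_r$: otherwise some component of $\{h>1/4\}$ would lie inside $\Gamma_m$, and lowering $h$ to $1/4$ there would decrease its energy. So $g=\min\{(h-\frac14)_+,1-h\}$ belongs to $\R^P$. It satisfies $\cE(g)\le\rho^{-1/4}$, and $g(m,m)\ge1/5$ for $m\in M_n$. Now use $\alpha_1\ge Q(g)/\cE(g)$.

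\emph{Step 2: $\beta_1\le C\rho$.} Let $f=\xi g$ with $g\in\R^P$ arbitrary, and let $m\in M_n$. A small blob meeting $\Gamma_m$ lies in $\Omega$ and is not winding, so it lies in a part of $P$. Near the top, right and bottom sides of $\Gamma_m$ we have $\sigma=1$. So $f$ is constant on the small blobs meeting these sides, and \eqref{eq:line} applies to them with $\cE^\sigma$ in place of $\cE$.

On the left side the same is true after changing the sign of $f$ on the cells with negative ordinate. This bounds $|f(-m,m)+f(-m,-m)|$. Going once around the circuit, we get $f(m,m)^2\le C\rho n\,\cE^\sigma_{\Gamma_m}(f)$. Summing over $m$ gives $Q(g)\le C\rho\,\cE^\sigma(f)$.

\emph{Step 3: $\beta_{j+1}\le C/j$ for $j\ge1$.} Since $Q$ has rank at most $n$, we may assume $j\le n$. Divide $[n,2n)$ into $j$ intervals $K$ with $|K|\le2n/j$. On a subspace of codimension at most $j$, the function $f=\xi g$ satisfies $\sum_{m\in K}f(m,m)=0$ for each $K$. Join $(m,m)$ to $(m',m')$ by a row and a column of $K\times K$, near which $\sigma=1$. By \eqref{eq:crude},
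\[
\sum_{m\in K}f(m,m)^2=\frac1{2|K|}\sum_{m,m'\in K}\bigl(f(m,m)-f(m',m')\bigr)^2\le C|K|\,\cE^\sigma_{K\times K}(f).
\]
So $Q(g)\le(C/j)\cE^\sigma(f)$ on this subspace, and the min-max principle gives the claim. Together with Step 2, this yields $\sum_j\beta_j^2\le C\rho$.

\emph{Step 4.} Suppose first that $Q$ is invertible. By Frullani's integral,
\[
L=\sum_j\log\frac{\alpha_j}{\beta_j}
=\int_0^\infty\Bigl(\tr e^{-tQ^{-1}\Delta}-\tr e^{-tQ^{-1}\Delta^\sigma}\Bigr)\frac{dt}t.
\]
The integrand is nonnegative. Indeed, for large $\lambda$, the entries of $\lambda I-Q^{-1}\Delta$ dominate the absolute values of the entries of $\lambda I-Q^{-1}\Delta^\sigma$, and this domination passes to the exponentials. Discard the range $t<\sqrt\rho$ and use $e^{-t/\beta}\le2\beta^2/t^2$ to obtain
\[
L\ge\int_{\sqrt\rho}^\infty\Bigl(e^{-t/\alpha_1}-\sum_je^{-t/\beta_j}\Bigr)\frac{dt}t
\ge e^{-1}\log\frac{\alpha_1}{\sqrt\rho}-\frac1\rho\sum_j\beta_j^2.
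\]
For singular $Q$, the resulting bound on $L$ follows by applying it to $Q+\eta I$ and letting $\eta\downarrow0$. Steps 1--3 now finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:annulus}]
Recall that $\kappa_{\Lambda_R}(A)=\E\,\cE(h)$. On $\cG$, Lemma \ref{lem:flat} gives $1\le C\delta\log(R/r)$. With \eqref{eq:good} this proves (a).

For (b), take $\rho_0$ so small that Lemma \ref{lem:spectral} gives $L\ge14$. By Lemma \ref{lem:det} and \eqref{eq:good},
\[
\frac12\le1-w(r,R)\le\frac18+\P(L<14)\le\frac14+\P\bigl(\cE(h)>\rho^{-1/4}\bigr).\qedhere
\]
\end{proof}

\subsection{Transience in two dimensions}

\begin{proof}[Proof of Proposition \ref{prop:Z2}]
Suppose that case (ii) of Proposition \ref{prop:dichotomy} holds. We derive a contradiction by showing that $\phi(o)<\infty$.

Since blobs exhaust $V$, two given cells at a fixed distance $q$ meet a common small blob with probability tending to one as $s\to\infty$. Hence $\limsup_s\E\cost(I)/s\le1/q$ for every $q$, and $(s_0,\rho_0)$ is admissible for some $s_0$.

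Put $\rho_i=0.9^i\rho_0$, and suppose that $(s_i,\rho_i)$ is admissible. Let $r_i$ be the least scale with $r_i\ge s_i/\rho_i^2$. Let $R_i$ be the least scale with $R_i\ge16r_i$ and $w(r_i,2R_i)>1/2$. It exists, since otherwise Proposition \ref{prop:annulus}(b) would give $\kappa(A)>0$ for an $r_i$-arm $A$. Set $s_{i+1}=32R_i$. By Lemma \ref{lem:gain}, $(s_{i+1},\rho_{i+1})$ is admissible, so the construction continues.

We claim that, for $(r,R)=(r_i,R_i)$ and for $(r,R)=(R_i,r_{i+1})$,
\begin{equation}\label{eq:rate}
\kappa_{\Lambda_R}(A)\ge c\rho_i^{-1/4}\quad\text{for every $r$-arm }A.
\end{equation}
In both cases we apply Proposition \ref{prop:annulus} with $(s_i,\rho_i)$. For the first pair, use part (a) if $R_i=16r_i$. Otherwise $w(r_i,R_i)\le1/2$ by minimality, and part (b) applies. For the second pair, use part (a) and $32\le r_{i+1}/R_i\le64/\rho_{i+1}^2$.

Let $\phi_r$ be the total lifetime of the blobs $S$ with $o\in S\subset\Lambda_r$. A blob that contains $o$ and is not contained in $\Lambda_r$ contains an $r$-arm. Since $\kappa_{\Lambda_R}$ is monotone, \eqref{eq:clock} and \eqref{eq:rate} give $\E(\phi_R-\phi_r)\le C\rho_i^{1/4}$ for both pairs. Therefore
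\[
\E\bigl(\phi(o)-\phi_{r_0}\bigr)\le C\sum_i\rho_i^{1/4}<\infty.
\]
This contradicts $\phi(o)=\infty$. The proposition, and with it Theorem \ref{thm:qt}, is proved.
\end{proof}

\section{Ends of the MSA}\label{sec:end}

We use two known results. Every component of the wired uniform spanning forest (WUSF) of an infinite, connected, locally finite multigraph $H$ is almost surely one-ended in each of the following cases:
\begin{itemize}
\item for some $c>0$, every finite set $K$ of vertices of $H$ has $d(K)\ge c\sum_{v\in K}\deg(v)$ \cite{LMS};
\item $H$ is a transient unimodular random rooted graph \cite{Hu}.
\end{itemize}
We refer to \cite{AL} for unimodularity and the mass transport principle.

\begin{proof}[Proof of Theorem \ref{thm:end}]
In all cases (T) holds. Let $\cP$ be the partition into ponds and $H=G/\cP$. By \eqref{eq:oneexit}, each pond is spanned by a subtree of $T$. The image $\mathfrak F$ of $T$ in $H$ consists of the arrows of the ponds, with orientations forgotten.

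The graph $H$ is almost surely transient. If $G$ is transient, this is Rayleigh monotonicity. Otherwise $G$ is $\Z^2$-periodic, and it follows from Lemma \ref{lem:quot} and ergodicity. An amenable quasi-transitive graph is unimodular \cite[Chapter 8]{LP}, so with a suitable random root it is a unimodular random rooted graph \cite{AL}. It thus suffices to treat the nonamenable case and the unimodular case.

Fix $G$ and an exhaustion $D_n\uparrow V$, and let $\mathfrak F_n$ be the unoriented set of arrows of the $D_n$-ponds. On any finite region, $(\cP(D_n),\mathfrak F_n)$ eventually agrees with $(\cP,\mathfrak F)$. We work in the Hilbert space of square-summable antisymmetric functions on oriented edges, in which $\chi^e$ is the unit vector along $e$. Let $\Pi_n$ be the orthogonal projection onto the gradients of functions that are constant on $D_n$-ponds and vanish off $D_n$. Let $\Pi$ be the projection onto the closure of the gradients of finitely supported functions that are constant on ponds.

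By Proposition \ref{prop:ust} and the transfer current theorem \cite{BP}, every finite set $K$ of edges satisfies
\begin{equation}\label{eq:tc}
\P\bigl(K\subset\mathfrak F_n\mid\cP(D_n)\bigr)=\det\bigl[\langle\Pi_n\chi^e,\chi^{e'}\rangle\bigr]_{e,e'\in K}.
\end{equation}
The same formula with $\Pi$ describes the WUSF of $H$ \cite{BLPS}. We claim that for every $e$,
\begin{equation}\label{eq:proj}
\E\|\Pi_n\chi^e-\Pi\chi^e\|^2\to0.
\end{equation}
Granting this, multiply \eqref{eq:tc} by a bounded local function of $\cP(D_n)$, take expectations, and let $n\to\infty$. This shows that, given $\cP$, the forest $\mathfrak F$ is the WUSF of $H$.

Each gradient in the definition of $\Pi$ eventually lies in the range of $\Pi_n$. Hence $\Pi_n\Pi\chi^e\to\Pi\chi^e$, and so $\langle\Pi_n\chi^e,\Pi\chi^e\rangle\to\|\Pi\chi^e\|^2$. Consequently, almost surely,
\begin{equation}\label{eq:pyth}
\|\Pi_n\chi^e-\Pi\chi^e\|^2=\|\Pi_n\chi^e\|^2-\|\Pi\chi^e\|^2+o(1).
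\end{equation}

\emph{The nonamenable case.} Write $\Pi_n\chi^e=\nabla f_n$, with $f_n$ supported in $D_n$. By nonamenability $\|f_n\|_2^2\le C\cE(f_n)\le C$. Any subsequential weak limit $f$ lies in $\ell^2(V)$ and is constant on ponds. Truncating $f$ to finite unions of ponds shows that $\nabla f$ is in the range of $\Pi$. Along the subsequence,
\[
\|\Pi_n\chi^e\|^2=\langle\nabla f_n,\chi^e\rangle\to\langle\nabla f,\chi^e\rangle=\langle\nabla f,\Pi\chi^e\rangle=\|\Pi\chi^e\|^2.
\]
So \eqref{eq:proj} follows from \eqref{eq:pyth} and bounded convergence.

\emph{The unimodular case.} Let $o$ be the root. By \eqref{eq:tc} and \eqref{eq:pyth}, given $G$, the left side of \eqref{eq:proj} converges to
\[
\theta(e)=\P(e\in\mathfrak F\mid G)-\P(e\in\mathrm{WUSF}(H)\mid G)\ge0.
\]
Both forests can be oriented, without reference to the root, so that exactly one edge leaves each pond. For the WUSF this is done by Wilson's algorithm rooted at infinity \cite{BLPS}, which applies because $H$ is transient.

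By mass transport, in each forest the expected number of edges with tail $o$ is $\E[1/|\cP_o|]$, and so is the expected number with head $o$. Thus $\E\sum_{e\ni o}\theta(e)=0$. So $\theta$ vanishes almost surely on the edges at the root, and hence on all edges by unimodularity. This proves \eqref{eq:proj}.

\emph{Ends.} In the nonamenable case $H$ inherits the required isoperimetric inequality from $G$. Indeed, contraction preserves the edge boundary of a union of ponds and does not increase its total degree. In the unimodular case, root $H$ at $\cP_o$ and bias the law by $1/|\cP_o|$. The result is unimodular, as one sees by applying the mass transport principle on $G$ to $f(H,\cP_u,\cP_v)/(|\cP_u||\cP_v|)$. In either case the components of $\mathfrak F$ are almost surely one-ended. The components of $T$ arise from them by replacing each vertex with a finite tree, which does not change the number of ends.
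\end{proof}

\section{Open questions}\label{sec:open}

For other weight distributions, the arrow of a blob need not be uniform, because its law depends on the numbers $t_S(v)$. The contracted graph is then no longer an electrical network, and our proof of Proposition \ref{prop:cond} breaks down. The following case of \cite[Conjecture 7.2]{RS} therefore remains.

\begin{question}
Does the wired MSA limit exist on $\Z^d$, $d\ge3$, for Uniform$[0,1]$ weights?
\end{question}

The uniform spanning forest of $\Z^d$ is connected exactly when $d\le4$, by a theorem of Pemantle (see \cite{BLPS}). Theorem \ref{thm:end} reduces the corresponding problem for the MSA to one about intersections of random walks on $\Z^d/\cP$.

\begin{question}
For which $d$ is the wired MSA limit on $\Z^d$ connected?
\end{question}

\end{document}
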